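\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\FL}{\mathbf{FL}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\ld}{\backslash}
\newcommand{\dn}{\mathord{\downarrow}}

\title[Strictness of the substructural hierarchy]{The substructural hierarchy over the full Lambek calculus is strict}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The substructural hierarchy of Ciabattoni, Galatos and Terui sorts the formulas of the full Lambek calculus $\FL$ into classes $\cP_n$ and $\cN_n$, according to the alternation of positive and negative connectives. Je\v{r}\'abek proved that in the presence of exchange every axiom can be replaced by axioms from $\cN_3$, and left the noncommutative case open. We settle this case. For every $n\geq2$, some axiom in $\cP_n$ is not equivalent over $\FL$ to any set of axioms in $\cN_n$, and vice versa. The hierarchy remains infinite when either weakening or contraction is added, so that it collapses over a basic substructural logic exactly when exchange is derivable. Moreover, the intersection of two logics axiomatized in $\cN_2$ can lie outside every level. All separations are witnessed by finite distributive algebras.
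\end{abstract}

\maketitle

\section{Introduction}
The substructural hierarchy arose from the task of turning axioms into rules of a cut-free calculus. The connectives of the full Lambek calculus $\FL$ fall into two groups: product and join are \emph{positive}, while meet and the two divisions are \emph{negative}. Counting alternations between the groups, Ciabattoni, Galatos and Terui \cite{CGT1,CGT2} defined classes of formulas $\cP_n$ and $\cN_n$ with
$$\cP_n\cup\cN_n\subseteq\cP_{n+1}\cap\cN_{n+1}.$$
Axioms in $\cN_2$ correspond to structural sequent rules, whose proof-theoretic behaviour is tied to closure under MacNeille completions \cite{CGT2}. A large part of $\cP_3$ corresponds to structural hypersequent rules \cite{CGT1,CGT3}. These descriptions also yield separations among the lowest levels. For the higher levels there is the following theorem of Je\v{r}\'abek \cite{J}:

\smallskip
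{\it Every axiomatic extension of $\FL$ with exchange can be axiomatized over that logic by formulas in $\cN_3$.}
\smallskip

Here ``exchange'' is commutativity of the product, and an axiom is a scheme, of which all substitution instances may be used. So the theorem does not convert a formula into a provably equivalent one. Its proof introduces a new variable for each subformula and puts the definitions of these variables into the antecedent of a single implication. Commutativity allows each definition to be carried to the place where it is needed. Without it, the deduction theorem involves iterated conjugates (see \cite{GJKO}), and their level is unbounded. The structure of the hierarchy over $\FL$ itself was left open in \cite{J}. To our knowledge, no axiom was known to lie beyond the reach of $\cN_3$.

We show that over $\FL$ the classes $\cP_n$ and $\cN_n$ have incomparable axiomatic strength for every $n\geq2$. An example explains the reason. Take a directed path
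$$v_0\xrightarrow{\ e_1\ }v_1\xrightarrow{\ e_2\ }v_2\longrightarrow\cdots\longrightarrow v_{m-1}\xrightarrow{\ e_m\ }v_m$$
and multiply its vertices and arcs by $v_iv_i=v_i$ and $v_{i-1}e_i=e_i=e_iv_i$. Two arcs have no product. Sets of vertices and arcs can then be multiplied and divided. If $X$ is a set of vertices and $A$ is the set of all arcs, then $XA$ consists of the arcs starting in $X$. Hence $(XA)\ld\emptyset$ contains $v_i$ exactly when $X$ does not contain $v_{i-1}$. Thus information can move one step along the path, at the price of one level of the hierarchy and one negation. We shall see that it cannot move faster.

Now place a defect at each end of a long path. A formula of high level can say that the two defects are not both present. A formula of lower level which fails at some point of the path will still fail after the more distant defect has been repaired, so such formulas cannot say the same thing. Keeping track of the negations distinguishes $\cP_n$ from $\cN_n$.

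This is a locality argument of the kind familiar from finite model theory, see Hanf \cite{H} and Fagin, Stockmeyer and Vardi \cite{FSV}. The algebras come from the standard construction of residuated lattices out of ordered semigroups (see \cite{GJKO}). Joins of consequences of two different axioms, which we use as separating formulas, occur in the equational bases for joins of varieties found by Galatos \cite{G}.

Section 2 contains the definitions. In Section 3 we construct two versions of the path, one compatible with weakening and one with contraction, and prove the locality property. The separating formulas are given in Section 4. Theorem \ref{thm:main} is the result for $\FL$ announced above. Theorem \ref{thm:free} shows, with formulas containing no constants, that the hierarchy is infinite over all the basic logics in which exchange is not derivable.

\section{The hierarchy and its algebras}
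An \emph{FL-algebra} is a lattice with a monoid structure $(\cdot,1)$, an arbitrary distinguished element $0$, and two \emph{divisions} such that
$$xy\leq z\iff y\leq x\ld z\iff x\leq z/y.$$
We call $x$ the \emph{denominator} of $x\ld z$ and of $z/x$. We also admit constants $\bot,\top$ for lattice bounds. The separating formulas will not contain these two constants, so the results hold with or without them. A formula (that is, a term) $\varphi$ is \emph{valid} in an algebra if $1\leq\varphi$ under every assignment. Thus $p\ld q$ is valid exactly when $p\leq q$ holds identically.

A \emph{logic} is an axiomatic extension of $\FL$. Logics correspond bijectively to varieties of FL-algebras \cite{GJKO}, and the members of the variety of $L$ are the \emph{$L$-algebras}. The \emph{basic} logics are obtained by imposing some of the laws
$$(e)\ \ xy=yx,\qquad (c)\ \ x\leq xx,\qquad (i)\ \ x\leq1,\qquad (o)\ \ 0\leq x,$$
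which are recorded as subscripts. The law $(c)$ is \emph{contraction}. The laws $(i)$ and $(o)$ together are \emph{weakening}, and one writes $\FL_w$ for $\FL_{io}$.

The hierarchy is defined as in \cite{CGT2}. Both $\cP_0$ and $\cN_0$ consist of the variables, and
\begin{itemize}
\item $\cP_{n+1}$ is generated from $\cN_n\cup\{1,\bot\}$ by joins and products;
\item $\cN_{n+1}$ is generated from $\cP_n\cup\{0,\top\}$ by meets and by the operations $\varphi\mapsto p\ld\varphi$ and $\varphi\mapsto\varphi/p$ with $p\in\cP_{n+1}$.
\end{itemize}
By induction, $\cP_n\subseteq\cP_{n+1}$ and $\cN_n\subseteq\cN_{n+1}$.

Given a class $\Gamma$ of formulas, we say that $\varphi$ is \emph{$\Gamma$-axiomatizable over $L$} if some set $\Sigma\subseteq\Gamma$, possibly infinite, is valid in the same $L$-algebras as $\varphi$. To rule this out, it suffices to find a family of $L$-algebras validating $\varphi$, and one further $L$-algebra which refutes $\varphi$ but validates every formula of $\Gamma$ that is valid in the whole family.

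We need a weak version of the normal form from \cite{CGT2}.

\begin{lemma}\label{lem:normal}
Let $\varphi\in\cN_n$ with $n\geq1$. Then $1\leq\varphi$ is equivalent to a finite set of inequalities $p\leq q$ with $p\in\cP_n$ and $q\in\cP_{n-1}\cup\{0\}$.
\end{lemma}

\begin{proof}
We treat all inequalities $p\leq\varphi$ with $p\in\cP_n$, by induction on the generation of $\varphi$. The inequality $p\leq\top$ can be dropped, and a meet on the right splits into two inequalities. Finally, $p\leq p'\ld\psi$ and $p\leq\psi/p'$ are equivalent to $p'p\leq\psi$ and $pp'\leq\psi$, respectively.
\end{proof}

By a \emph{frame} we mean a finite ordered set $S$, with a partial multiplication and two lower sets $U$ and $O$, subject to the following conditions:
\begin{enumerate}
\item[(F1)] if one of $(bc)d$ and $b(cd)$ is defined, then both are, and they are equal;
\item[(F2)] if $bc$ is defined, $b\leq b'$ and $c\leq c'$, then $b'c'$ is defined and $bc\leq b'c'$;
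\item[(F3)] for $u\in U$ we have $ub\leq b$ and $bu\leq b$ whenever these products are defined, and every $b$ satisfies $ub=b=bu'$ for some $u,u'\in U$.
\end{enumerate}
Write $\dn X$ for the lower set generated by $X$. For lower sets $X,Y$ put
\begin{align*}
XY&:=\dn\{bc: b\in X,\ c\in Y,\ bc\text{ is defined}\},\\
X\ld Y&:=\{c: bc\in Y\text{ for all }b\in X\text{ such that }bc\text{ is defined}\},
\end{align*}
and define $Y/X$ symmetrically.

\begin{lemma}\label{lem:algebra}
With these operations, and with $1:=U$ and $0:=O$, the lower sets of a frame form a finite distributive FL-algebra. It satisfies $(i)$ if $U=S$, it satisfies $(c)$ if $b\leq bb$ for all $b\in S$, and it satisfies $(o)$ if $O=\emptyset$.
\end{lemma}

\begin{proof}
By (F2), $X\ld Y$ and $Y/X$ are lower sets, and the residuation law follows from the definitions. By (F1) and (F2), both $(XY)Z$ and $X(YZ)$ are generated by the defined products $bcd$ with $b\in X$, $c\in Y$, $d\in Z$. By (F3), $UX=X=XU$. The last three assertions are immediate.
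\end{proof}

Validity in a frame means validity in this algebra. The value of $\varphi$ under a given assignment is denoted by $[\varphi]$.

\section{Path frames}
Our frames are assembled from \emph{links} and \emph{ends}, each of which comes in an \emph{integral} and a \emph{contractive} type.

The \emph{integral link} has three elements $l,r,e$, ordered by $e<l$ and $e<r$. Its only defined products are
$$ll=l,\qquad rr=r,\qquad lr=le=er=e.$$
Under any bracketing, a word has a defined product exactly when it consists of some letters $l$, then at most one $e$, then some letters $r$. The product is $e$ unless the word is a power of $l$ or of $r$. This gives (F1), and (F2) is read off from the displayed products.

The \emph{contractive link} has seven elements: $l,r,d$, ordered by $d<l$ and $d<r$, and the four pairs in $\{0,1\}^2$, ordered componentwise. There are no other comparabilities. We put $e:=(1,1)$. All products are defined. On $\{l,r,d\}$ the product is the meet, and
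\begin{gather*}
(i,j)(i',j')=(i,j'),\qquad l(i,j)=(i,j)=(i,j)r,\\
r(i,j)=d(i,j)=(0,j),\qquad (i,j)l=(i,j)d=(i,0).
\end{gather*}
Under any bracketing, a word containing a pair evaluates to a pair. The first entry of the result is $1$ exactly when the first pair of the word has first entry $1$ and is preceded only by letters $l$. The second entry is $1$ exactly when the last pair has second entry $1$ and is followed only by letters $r$. This gives (F1) and (F2). Every element of this link is idempotent.

Inspection shows that both links have the following properties.
\begin{enumerate}
\item[(L1)] The elements $l$ and $r$ are maximal and idempotent. A product equals $l$, or $r$, only if both factors do.
\item[(L2)] If $b\notin\{l,r\}$, then $lb=b=br$. If $u\in\dn\{l,r\}$, then $ub\leq b$ and $bu\leq b$ for all $b$, whenever these products are defined.
\item[(L3)] Let $u\in\dn\{l,r\}$ and $b\leq e$. Then $ub=e$ exactly when $u=l$ and $b=e$, and $bu=e$ exactly when $b=e$ and $u=r$.
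\item[(L4)] Some order automorphism reverses the multiplication, interchanges $l$ and $r$, and fixes $e$.
\end{enumerate}

An \emph{end} is a commutative monoid $\{v,g_1,g_2,g_3\}$ with neutral element $v$, in which $g_ig_j$ is given by one of the three rules
$$g_ig_j=g_{\max(i,j)},\qquad g_ig_j=g_{\min(i+j,3)},\qquad g_ig_j=g_3.$$
We call the second multiplication \emph{faulty} and the other two \emph{sound}. In the integral type the order is $v>g_1>g_2>g_3$. In the contractive type it is $g_1<g_2<g_3$, with $v$ incomparable to the other elements. All three multiplications preserve both orders. Since $\max(i,j)\leq\min(i+j,3)\leq3$, in either type one sound multiplication lies pointwise below the faulty one, and the other lies pointwise above it.

A \emph{path frame} $S$ of \emph{length} $m\geq1$ is a union of \emph{blocks} $E_0,\dots,E_{m+1}$, all of the same type. The blocks $E_0$ and $E_{m+1}$ are ends, with neutral elements $v_0$ and $v_m$. For $1\leq i\leq m$ the block $E_i$ is a link whose elements $l,r,e$ are named $v_{i-1},v_i,e_i$. Apart from the shared \emph{vertices} $v_0,\dots,v_m$, the blocks are disjoint. The order and the multiplication of $S$ are the unions of those of the blocks. In particular, elements without a common block have no product. We put $U:=\dn\{v_0,\dots,v_m\}$ and allow $O$ to be any lower set.

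\begin{lemma}\label{lem:frame}
A path frame is a frame. Each block is an upper set, and contains $b$ and $c$ whenever it contains $bc$. The factors of a defined triple product lie in a common block. The algebra of a path frame satisfies $(i)$ in the integral type and $(c)$ in the contractive type.
\end{lemma}

\begin{proof}
The vertices are maximal in their blocks, and every other element lies in just one block. So the union of the orders is an order in which the blocks are upper sets, and (F2) follows. If $bc$ is a vertex, then $b=c=bc$. Otherwise $b$ and $c$ lie in the unique block containing $bc$. This proves the two assertions about factors, and reduces (F1) to associativity within a block. Condition (F3) holds in the links by (L1) and (L2), and in the ends by inspection. Finally, $U=S$ in the integral type, and $b\leq bb$ for all $b$ in the contractive type.
\end{proof}

By (L4), reversing the multiplication of a path frame gives a path frame again, with the blocks numbered backwards. We call it the \emph{mirror image}. The mirror image of a formula is obtained by reversing all products and interchanging $p\ld q$ with $q/p$. This operation preserves each $\cP_n$ and $\cN_n$. Hence every statement about the left end has a counterpart for the right end.

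A path frame $S'$ is a \emph{left variant} of $S$ if it differs from $S$ at most in the multiplication of $E_0$ and in whether $v_0$ belongs to $O$. The two frames then have the same lower sets, and the same products are defined in both. We write $S\preceq S'$ if, in addition, $O\subseteq O'$ and each product in $S'$ is below or equal to the corresponding product in $S$. For $0\leq j\leq m$ let
$$S_j:=E_{j+1}\cup\dots\cup E_{m+1},$$
the part of the frame from $v_j$ to the right end.

\begin{lemma}\label{lem:local}
Let $S\preceq S'$, and let $[\varphi]$ and $[\varphi]'$ be the values of $\varphi$ in the two frames under the same assignment. Then, for $0\leq j\leq m$:
\begin{enumerate}[{\rm(a)}]
\item if $\varphi\in\cP_{j+1}$, then $[\varphi]\cap S_j=[\varphi]'\cap S_j$;
\item if $\varphi\in\cP_{j+2}$, then $[\varphi]\cap S_j\subseteq[\varphi]'$ for even $j$, and $[\varphi]'\cap S_j\subseteq[\varphi]$ for odd $j$.
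\end{enumerate}
\end{lemma}

\begin{proof}
Products of elements of $S_j$ are the same in both frames. By Lemma \ref{lem:frame}, $S_j$ is an upper set containing all factors of its elements. Therefore
\begin{equation}\label{eq:prod}
XY\cap S_j\ \text{ is an increasing function of }X\cap S_j\text{ and }Y\cap S_j,
\end{equation}
and this function is the same in both frames. Put $R_j:=S_j-\{v_j\}$. An element $c\in R_j$ lies only in blocks contained in $S_j$. So if $bc$ is defined, then $b$ and $bc$ lie in $S_j$, and $bc\neq v_j$ because $c\neq v_j$. Therefore
\begin{equation}\label{eq:div}
(X\ld Y)\cap R_j\ \text{ is a function of }X\cap S_j\text{ and }Y\cap R_j,
\end{equation}
decreasing in the first argument and increasing in the second. Again the function is the same in both frames, and the analogous statement holds for $Y/X$. Note also that $O$ and $O'$ agree on $R_j$.

We proceed by induction on $j$. For $j=0$, assertion (a) follows from \eqref{eq:prod}. As products in $S'$ lie below those in $S$, we have $[p]'\subseteq[p]$ for all $p\in\cP_1$. It follows that $[\psi]\subseteq[\psi]'$ for all $\psi\in\cN_1$. Indeed, this inclusion holds for the variables, for $0$ and for $\top$, and it is preserved by meets. Suppose that it holds for $\psi$, and let $c\in[p\ld\psi]$ and $b\in[p]'\subseteq[p]$. If $bc$ is defined, then its value in $S$ lies in $[\psi]\subseteq[\psi]'$, and hence so does its value in $S'$. Thus $c\in[p\ld\psi]'$. The other division is symmetric. Now (b) follows from \eqref{eq:prod}.

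Assume (a) and (b) for some $j<m$. The formulas in $\cP_{j+1}\cup\{0,\top\}$ have the same values on $R_j$ in the two frames. They include the generators of both $\cN_{j+1}$ and $\cN_{j+2}$. The denominators used in generating $\cN_{j+1}$ belong to $\cP_{j+1}$. So, by (a) and \eqref{eq:div}, each formula in $\cN_{j+1}$ has the same value on $R_j$ in the two frames. The denominators used in generating $\cN_{j+2}$ belong to $\cP_{j+2}$. So, by (b) and \eqref{eq:div}, each formula in $\cN_{j+2}$ satisfies on $R_j$ the inclusion opposite to that in (b). Since $S_{j+1}\subseteq R_j$, an application of \eqref{eq:prod} to $S_{j+1}$ gives (a) and (b) for $j+1$.
\end{proof}

Call a left variant $S'$ of $S$ \emph{$n$-increasing} if either $n$ is even and $S\preceq S'$, or $n$ is odd and $S'\preceq S$. Call it \emph{$n$-decreasing} if the same holds with the parities interchanged. By Lemma \ref{lem:local}(b), the values of $\cP_n$-formulas on $S_{n-2}$ can only grow in passing to an $n$-increasing variant, and can only shrink in passing to an $n$-decreasing one. The same terms apply to \emph{right variants}, by taking mirror images.

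\begin{proposition}\label{prop:transfer}
Let $n\geq3$, let $S$ be a path frame of length $m$, and let $S'$ and $S''$ be a left and a right variant of $S$.
\begin{enumerate}[{\rm(a)}]
\item If $m\geq2n-4$ and both variants are $n$-increasing, then every formula in $\cN_n$ that is valid in $S'$ and $S''$ is valid in $S$.
\item If $m\geq2n-5$ and both variants are $n$-decreasing, then every formula in $\cP_n$ that is valid in $S'$ and $S''$ is valid in $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $j:=n-2$, so that $1\leq j\leq m$.

(a) By Lemma \ref{lem:normal}, it suffices to consider an inequality $p\leq q$ with $p\in\cP_{j+2}$ and $q\in\cP_{j+1}\cup\{0\}$. Suppose that, under some assignment in $S$, an element $b\in E_i$ belongs to $[p]$ but not to $[q]$. As $m\geq2j$, one of $i$ and $m+1-i$ is at least $j+1$. Passing to mirror images if necessary, we may assume that $b\in S_j$. Then $b\in[p]'$, since $S'$ is $n$-increasing. Moreover $b\notin[q]'$: this follows from Lemma \ref{lem:local}(a) if $q\in\cP_{j+1}$, and from $b\neq v_0$ if $q=0$. So the inequality fails in $S'$.

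(b) If $\varphi\in\cP_n$ is not valid in $S$, then under some assignment $[\varphi]$ omits a vertex $v_i$, because the vertices generate $U$. As $m\geq2j-1$, one of $i$ and $m-i$ is at least $j$, and we may assume that $v_i\in S_j$. Since $S'$ is $n$-decreasing, $v_i\notin[\varphi]'$.
\end{proof}

\section{Separating formulas}
Fix one of the two types. We describe three kinds of defect. In each case we specify a path frame $B_m$ of length $m$, its \emph{left repairs}, and an inequality $p\leq q$ which detects the defect at the left end.

\medskip
\noindent{\bf Case I.} Both ends of $B_m$ carry the first sound multiplication, and $O=\dn\{v_0,v_m\}$. The left repair deletes $v_0$ from $O$. The inequality is
$$0xy\ \leq\ yx\vee yxy.$$

\noindent{\bf Case II.} The ends are as in Case I, and $O=U-\{v_0,v_m\}$. The left repair adds $v_0$ to $O$. The inequality is
$$xy\ \leq\ 0xy\vee yx\vee yxy.$$

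\noindent{\bf Case III.} Both ends of $B_m$ are faulty, and $O=\emptyset$. There are two left repairs, which give $E_0$ one or the other sound multiplication. Let $(\kappa,\lambda):=(3,2)$ in the integral type and $(\kappa,\lambda):=(2,3)$ in the contractive type. With further variables $s,t,w$, put
$$\theta:=(t^\kappa\ld s)\wedge w,\qquad \eta:=(t^\lambda\ld s)\wedge w.$$
The inequality is
$$\theta xy\ \leq\ \eta xy\vee\theta yx\vee yxy.$$

All the sets $O$ above are lower sets, since the vertices are maximal. Each $B_m$ is isomorphic to its mirror image, and \emph{right repairs} are defined symmetrically. In Case I the repairs are $n$-increasing for odd $n$ and $n$-decreasing for even $n$. In Case II it is the other way round. In Case III there are, for every $n$ and on either side, an $n$-increasing and an $n$-decreasing repair.

\begin{lemma}\label{lem:repair}
In each of the three cases, $p\leq q$ holds identically in every left repair of $B_m$.
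\end{lemma}

\begin{proof}
We first show that if $H,K,X,Y$ are lower sets of a path frame with
\begin{equation}\label{eq:hyp}
H-K\ \subseteq\ (U-\{v_0,\dots,v_{m-1}\})\cup E_{m+1},
\end{equation}
then
\begin{equation}\label{eq:key}
HXY\ \subseteq\ KXY\cup HYX\cup YXY.
\end{equation}
It suffices to consider a defined product $ubc$ with $u\in H-K$, $b\in X$ and $c\in Y$. Its factors lie in one block. If $b$ and $c$ commute, then $ubc\in HYX$, and this disposes of the ends. If the block is a link, then \eqref{eq:hyp} gives $u\in\dn\{l,r\}$ and $u\neq l$. In the integral link this forces $b=c=r$, so that $b$ and $c$ commute. In the contractive link we have $u\in\{r,d\}$. Either $b$ and $c$ lie in $\{l,r,d\}$ and commute, or $bc$ is a pair $(i,j)$. In the latter event $c(bc)$ is a pair with second entry $j$, whence $ubc=(0,j)\leq cbc\in YXY$. This proves \eqref{eq:key}.

In Case I take $H=O$ and $K=\emptyset$, and in Case II take $H=U$ and $K=O$, where $O$ refers to the repaired frame. Then \eqref{eq:hyp} holds, and $HYX\subseteq YX$ because $H\subseteq U$. This gives the required inequalities.

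In Case III we claim that, for every lower set $T$, the sets $T^2$ and $T^3$ agree on each of $E_0,\dots,E_m$. By Lemma \ref{lem:frame} this can be checked inside each block.
\begin{itemize}
\item In the integral link, $T^3\subseteq T^2$ by $(i)$. Every defined product of two elements has an idempotent factor, so $T^2\subseteq T^3$.
\item In the contractive link, $T^2\subseteq T^3$ by $(c)$. A triple product does not decrease when a factor from $\{l,r,d\}$ is deleted, and a product of three pairs does not depend on the middle one. So $T^3\subseteq T^2$.
\item In an end with the first sound multiplication, $T^2=T=T^3$. With the other one, the products of two and of three elements of $T$ take the same values: all elements of $T$ if $v\in T$, and in addition $g_3$ if $T$ contains some $g_i$.
\end{itemize}
An element outside $E_{m+1}$ can be multiplied only with elements of $E_0\cup\dots\cup E_m$. Hence, under any assignment, $H=[\theta]$ and $K=[\eta]$ agree outside $E_{m+1}$, and \eqref{eq:key} applies.
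\end{proof}

Next we move the failure of $p\leq q$ along the path. Using variables $a,z$ and $w$, put $p_1:=p$, $q_1:=q$ and, for $k\geq1$,
$$\alpha_k:=(q_k\ld z)\wedge w,\qquad \beta_k:=(p_k\ld z)\wedge w,\qquad p_{k+1}:=\alpha_ka,\qquad q_{k+1}:=\beta_ka.$$
If $p_k\in\cP_i$ and $q_k\in\cP_j$ with $i,j\geq1$, then $\alpha_k\in\cN_j$ and $\beta_k\in\cN_i$, so that $p_{k+1}\in\cP_{j+1}$ and $q_{k+1}\in\cP_{i+1}$. The initial values of $(i,j)$ in the three cases are $(2,1)$, $(1,2)$ and $(2,2)$.

Let $\varphi^*$ be the mirror image of $\varphi$, with $x,y,s,t$ replaced by new variables and $a,z,w$ retained. The separating formulas are
$$\pi_k:=(\alpha_k\ld\beta_k)\vee(\beta_k^*/\alpha_k^*),\qquad
\nu_k:=(\alpha_k\,a\,\alpha_k^*)\ld(\beta_k\,a\,w\vee w\,a\,\beta_k^*).$$
The preceding computation places them in the following classes.
$$
\begin{array}{l|cc|l}
 &\alpha_k&\beta_k&\\ \hline
\text{Case I, $k$ odd; Case II, $k$ even}&\cN_k&\cN_{k+1}&\pi_k\in\cP_{k+2}\\
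\text{Case I, $k$ even; Case II, $k$ odd}&\cN_{k+1}&\cN_k&\nu_k\in\cN_{k+2}\\
\text{Case III}&\cN_{k+1}&\cN_{k+1}&\pi_k\in\cP_{k+3},\ \nu_k\in\cN_{k+3}
\end{array}
$$

\begin{lemma}\label{lem:separate}
Let $k\geq1$. In each of the three cases:
\begin{enumerate}[{\rm(a)}]
\item $\pi_k$ and $\nu_k$ are valid in every FL-algebra satisfying $p\leq q$ identically or $p^*\leq q^*$ identically, and hence in all left and right repairs of every $B_m$;
\item $\pi_k$ is not valid in $B_{2k}$, and $\nu_k$ is not valid in $B_{2k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) From $p_i\leq q_i$ we get $\alpha_i\leq\beta_i$, and then $p_{i+1}\leq q_{i+1}$. So $p\leq q$ implies $\alpha_k\leq\beta_k$. This gives $1\leq\pi_k$. Together with $\alpha_k^*\leq w$ it also gives $1\leq\nu_k$. The argument from $p^*\leq q^*$ is symmetric. The repairs are covered by Lemma \ref{lem:repair} and its mirror image.

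(b) In $B_m$ consider the lower sets
$$A:=\dn\{e_1,\dots,e_m\},\qquad Z:=A-\{e_1,\dots,e_m\}.$$
The elements $e_i$ are maximal in $A$. Let $H\subseteq U$ and $X\subseteq A$ be lower sets. Then $HX$ and $XH$ are contained in $X$, and (L3) shows that, for $1\leq i\leq m$,
\begin{align}
e_i\in HX&\iff v_{i-1}\in H\text{ and }e_i\in X,\label{eq:arc}\\
v_i\in X\ld Z&\iff e_i\notin X.\label{eq:vertex}
\end{align}
Choose the assignment
$$[a]=A,\qquad [z]=Z,\qquad [w]=U,\qquad [x]=\dn e_1,\qquad [y]=\dn v_1.$$
In Case III let also $[t]=\dn g_1$, with $g_1\in E_0$, and $[s]=[t]^\kappa$. The new variables of the starred formulas receive the mirror images of these values.

We claim that $[p]$ and $[q]$ are subsets of $A$, and that $e_1\in[p]-[q]$. We have $[xy]=\dn e_1$. By \eqref{eq:arc}, $[yx]$ is a subset of $\dn e_1$ omitting $e_1$. It contains $[yxy]$, as well as $H[yx]$ for every lower set $H\subseteq U$. For such $H$, the subset $H[xy]$ of $\dn e_1$ contains $e_1$ exactly when $v_0\in H$. This proves the claim in Cases I and II. In Case III it remains to check that $v_0\in[\theta]-[\eta]$. Clearly $v_0\in[\theta]$. In the integral type $[t]^\kappa=\{g_3\}$ and $[t]^\lambda=\{g_2,g_3\}$. In the contractive type $[t]^\kappa=\{g_1,g_2\}$ and $[t]^\lambda=\{g_1,g_2,g_3\}$. In either type some $g\in[t]^\lambda$ has $gv_0=g\notin[s]$, so that $v_0\notin[\eta]$.

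All $[\alpha_i]$ and $[\beta_i]$ lie in $U$, and all $[p_i]$ and $[q_i]$ lie in $A$. Applying \eqref{eq:vertex} and \eqref{eq:arc} alternately, we obtain
$$e_i\in[p_i]-[q_i]\quad\text{and}\quad v_i\in[\alpha_i]-[\beta_i]\qquad(1\leq i\leq m).$$
By symmetry, $v_{m-i}\in[\alpha_i^*]-[\beta_i^*]$.

If $m=2k$, then the idempotent $v_k$ belongs neither to $[\alpha_k\ld\beta_k]$ nor to $[\beta_k^*/\alpha_k^*]$. So $\pi_k$ fails. If $m=2k+1$, then $e_{k+1}=v_ke_{k+1}v_{k+1}$ belongs to $[\alpha_ka\alpha_k^*]$. By \eqref{eq:arc} and its mirror image, it belongs neither to $[\beta_kaw]=[\beta_k]A$ nor to $[wa\beta_k^*]=A[\beta_k^*]$. So $\nu_k$ fails.
\end{proof}

The main theorem now follows by matching the table with Proposition \ref{prop:transfer}.

\begin{theorem}\label{thm:main}
Let $L$ be $\FL$, or more generally any logic contained in $\FL_i$ or in $\FL_c$, and let $n\geq2$. Then some formula in $\cP_n$ is not $\cN_n$-axiomatizable over $L$, and some formula in $\cN_n$ is not $\cP_n$-axiomatizable over $L$.
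\end{theorem}

\begin{proof}
By Lemma \ref{lem:frame} we can choose the type so that all path frames yield $L$-algebras. Let first $n\geq3$, and put $k:=n-2$.

Take Case I if $n$ is odd and Case II if $n$ is even. Then $\pi_k\in\cP_n$, and the two repairs of $B_{2k}$ are $n$-increasing. By Lemma \ref{lem:separate}, $\pi_k$ is valid in both repairs but not in $B_{2k}$. By Proposition \ref{prop:transfer}(a), every formula in $\cN_n$ that is valid in both repairs is valid in $B_{2k}$. Hence $\pi_k$ is not $\cN_n$-axiomatizable over $L$.

Now take Case II if $n$ is odd and Case I if $n$ is even. Then $\nu_k\in\cN_n$, and the two repairs of $B_{2k+1}$ are $n$-decreasing. By Lemma \ref{lem:separate} and Proposition \ref{prop:transfer}(b), $\nu_k$ is not $\cP_n$-axiomatizable over $L$.

The case $n=2$ is elementary (cf.\ \cite{CGT1,CGT2}), and we include it for completeness. Let $\mathbf 2$ and $\mathbf 3$ be the Heyting chains with two and three elements, with the meet as product and $0=\bot$. Let $\mathbf 2'$ be $\mathbf 2$ with $0$ reinterpreted as $1$. All three satisfy $(i)$ and $(c)$. In a formula from $\cP_2$ the constant $0$ never occurs in a denominator, so validity of such a formula passes from $\mathbf 2$ to $\mathbf 2'$. But $0\ld x\in\cN_2$ is valid in $\mathbf 2$ and not in $\mathbf 2'$.

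The formula $x\vee(x\ld y)\in\cP_2$ is valid in $\mathbf 2$ and not in $\mathbf 3$. Suppose that an inequality $\varphi\leq\psi$ with $\varphi\in\cP_2$ and $\psi\in\cP_1\cup\{0\}$ fails under an assignment in $\mathbf 3$. Choose a bounded lattice homomorphism $h:\mathbf 3\to\mathbf 2$ with $h[\varphi]=\top$ and $h[\psi]=\bot$. It preserves products and constants, and $h(b\ld c)\leq h(b)\ld h(c)$. Compose the assignment with $h$. Each $\chi\in\cP_1\cup\{0\}$ then takes the value $h[\chi]$, and each $\chi$ in $\cN_1$ or $\cP_2$ takes a value at least $h[\chi]$. So the inequality fails in $\mathbf 2$. By Lemma \ref{lem:normal}, validity of formulas in $\cN_2$ passes from $\mathbf 2$ to $\mathbf 3$, which completes the proof.
\end{proof}

This proof uses the freedom in the interpretation of $0$, which is lost under $(o)$. Case III does without it.

\begin{theorem}\label{thm:free}
Let $L$ be a logic contained in $\FL_w$ or in $\FL_{co}$, and let $n\geq3$. Then some formula in $\cP_{n+1}$ is not $(\cP_n\cup\cN_n)$-axiomatizable over $L$, and some formula in $\cN_{n+1}$ is not $\cP_{n+1}$-axiomatizable over $L$. Both can be chosen without constants. In particular, each of $\cP_{n+1}$ and $\cN_{n+1}$ axiomatizes strictly more extensions of $L$ than $\cP_n\cup\cN_n$ does.
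\end{theorem}

\begin{proof}
Use Case III with $k:=n-2$. Since $O=\emptyset$, the frames $B_m$ of the appropriate type and all their repairs yield $L$-algebras. The formulas $\pi_k\in\cP_{n+1}$ and $\nu_k\in\cN_{n+1}$ contain no constants, and they are valid in all repairs.

The frame $B_{2k}$ refutes $\pi_k$. It has length $2n-4$, and it has $n$-increasing and $n$-decreasing repairs on both sides. By the two parts of Proposition \ref{prop:transfer}, it validates every formula in $\cP_n\cup\cN_n$ that is valid in its four repairs.

The frame $B_{2k+1}$ refutes $\nu_k$. It has length $2(n+1)-5$, and it has an $(n+1)$-decreasing repair on either side. By Proposition \ref{prop:transfer}(b), it validates every formula in $\cP_{n+1}$ that is valid in these two repairs.
\end{proof}

Together with the theorem of Je\v{r}\'abek quoted in the introduction, this decides the question of collapse for all basic logics.

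\begin{corollary}
For a basic logic $L$ the following are equivalent:
\begin{enumerate}[{\rm(a)}]
\item exchange is derivable in $L$;
\item every formula is $\cN_3$-axiomatizable over $L$;
\item for some $n$, every formula is $\cN_n$-axiomatizable over $L$.
\end{enumerate}
\end{corollary}

\begin{proof}
That (a) implies (b) is the result of \cite{J}, and (b) trivially implies (c). The laws $(c)$ and $(i)$ together give $xy=x\wedge y$, and hence exchange. So a basic logic in which exchange is not derivable is contained in $\FL_w$ or in $\FL_{co}$, and (c) fails by Theorem \ref{thm:free}.
\end{proof}

A single, simply described logic can escape all levels at once.

\begin{corollary}\label{cor:meet}
Let $L_1$ and $L_2$ be the extensions of $\FL$ by the $\cN_2$-axioms
$$(0xy)\ld(yx\vee yxy)\qquad\text{and}\qquad(yx0)\ld(xy\vee yxy),$$
respectively. Then for no $n$ is $L_1\cap L_2$ axiomatized over $\FL$ by a subset of $\cN_n$.
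\end{corollary}

\begin{proof}
Suppose that $\Sigma\subseteq\cN_n$ axiomatizes $L_1\cap L_2$. We may assume that $n$ is odd and at least $3$. Use Case I with $k:=n-2$. By Lemma \ref{lem:repair} and its mirror image, the left repair of $B_{2k}$ yields an $L_1$-algebra and the right repair yields an $L_2$-algebra. So $\Sigma$ is valid in both, and by Proposition \ref{prop:transfer}(a) it is valid in $B_{2k}$. But by Lemma \ref{lem:separate}, $\pi_k$ belongs to $L_1\cap L_2$ and is not valid in $B_{2k}$.
\end{proof}

In the presence of $(o)$, Theorem \ref{thm:free} separates consecutive levels, but it compares the two classes of a given level in one direction only. We have not settled the other direction.

\begin{problem}
For which $n\geq3$ is every formula in $\cP_n$ axiomatizable over $\FL_w$ by formulas in $\cN_n$?
\end{problem}

\section{Final remark}
Every algebra used above is finite and distributive. The separations therefore persist if the distributive law is added to the base logic, or if axioms are compared on finite algebras only. As the formulas of Theorem \ref{thm:free} contain no constants, that theorem also applies to residuated lattices without a distinguished element $0$, including the integral and the square-increasing ones. Finally, the axiomatization of an intersection of two logics given in \cite{G} uses iterated conjugates of unbounded depth. Corollary \ref{cor:meet} shows that no other choice of axioms can keep the level bounded, even when both logics are axiomatized in $\cN_2$.

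\end{document}
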